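\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{The sharp constant for the distribution of runners on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ runners move around a circle of unit length at constant speeds which take $k$ different values. We prove that, at some time, some sector $S$ holds at least $|S|n+\sqrt{k/3}$ runners, and that the constant is best possible: runners with speeds $1,\dots,n$ can be started so that no sector ever deviates from its share by more than $(1+o(1))\sqrt{n/3}$. The previous bounds, due to Hrube\v{s}, were $\sqrt{k/12}$ and $O(\sqrt{k\log k})$. It follows that the angular bias of roots forced by a Newton polytope with $k$ vertices is $(1+o(1))\sqrt{k/6}$.
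\end{abstract}

\section{Introduction}
How evenly can runners with constant speeds stay spread around a circular track, if we may choose where they start? Hrube\v{s} \cite{Hrubes} proved that $k$ distinct speeds force an excess of $\sqrt{k/12}$ runners in some sector at some time. He also showed that random starting positions keep the excess below $O(\sqrt{k\log k})$. We remove the logarithm and determine the constant.

\begin{theorem*}
If $n$ runners on a circle of unit length have $k$ distinct speeds, then at some time a sector $S$ contains at least $|S|n+\sqrt{k/3}$ of them. For every $\epsilon>0$, every sufficiently large $k$ and every $n\geq k$, this becomes false if $\sqrt{k/3}$ is replaced by $(1+\epsilon)\sqrt{k/3}$.
\end{theorem*}

The first assertion is a second moment estimate. The substance lies in the second one. To attain an $L^2$ bound in the maximum norm, the discrepancy function must have nearly constant absolute value. The task thus resembles the construction of ultraflat polynomials, except that a single choice of phases has to control all harmonics together.

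Runners were introduced in \cite{Hrubes} to study the arguments of the roots of $f(x,a)$, where $f$ is a bivariate polynomial with many vertices in its Newton polytope. We obtain the exact asymptotics for that problem as well.

\section{Statement and discussion of main results}
Let $\T:=\R/\Z$. A \emph{sector} $S$ is an arc of $\T$ (open, closed or half-open), and its \emph{aperture} $|S|$ is its length. For a finite signed measure $\mu$ on $\T$, put
\[
B_\gamma(\mu):=\sup_{|S|=\gamma}|\mu(S)-\gamma\mu(\T)|\,,\qquad B(\mu):=\sup_{0\leq\gamma\leq1}B_\gamma(\mu)\,.
\]
We identify a sequence $r_1,\dots,r_n$ with the measure $\sum_i\delta_{r_i}$. Then $B(r_1,\dots,r_n)$ is the \emph{bias} of \cite{Hrubes}. By passing to complements, it equals the largest excess of points in a closed sector.

\begin{theorem}\label{thm:lower}
Let $s_1,\dots,s_n\in\T$, and let $v_1,\dots,v_n\in\R$ take $k$ distinct values. Then $B(s_1+v_1t,\dots,s_n+v_nt)\geq\sqrt{k/3}$ for some $t\in\R$.
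\end{theorem}

\begin{theorem}\label{thm:upper}
For every $\epsilon>0$ and every sufficiently large $n$, there are $s_1,\dots,s_n\in\T$ such that
\[
B(s_1+t,s_2+2t,\dots,s_n+nt)\leq(1+\epsilon)\sqrt{n/3}\qquad\text{for all }t\in\R\,.
\]
\end{theorem}

To get $n$ runners with $k\leq n$ speeds, take $k-1$ runners from Theorem \ref{thm:upper} and add $n-k+1$ equally spaced runners of speed $k$. This increases the bias by at most $1$. The two theorems therefore give the one in the Introduction.

For $n$ distinct speeds and a prescribed aperture $\gamma$, it is shown in \cite{Hrubes} that $B_\gamma\geq\sqrt{\gamma(1-\gamma)n}$ at some time, against an upper bound of $O(\sqrt{\gamma n\log n}+\log n)$. For fixed $\gamma$, the lower bound turns out to be right up to an absolute constant. By symmetry, it suffices to consider $\gamma\leq1/2$.

\begin{theorem}\label{thm:aperture}
Fix $\gamma\in(0,1/2]$. For every sufficiently large $n$, there are $s_1,\dots,s_n\in\T$ such that $B_\gamma(s_1+t,\dots,s_n+nt)\leq3\sqrt{\gamma n}$ for all $t\in\R$. If $\gamma=1/2$, the bound can be replaced by $(1+o(1))\sqrt n/2$.
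\end{theorem}

For a non-zero $f\in\C[x]$, let $B(f)$ be the bias of the numbers $\arg(z)/2\pi$, where $z$ runs through the non-zero roots of $f$ with multiplicities. The Newton polytope of $f\in\C[x,y]$ is the convex hull of the exponents of its monomials. For such an $f$, put $B^{\max}(f):=\sup_aB(f(x,a))$, over all $a\in\C\setminus\{0\}$ with $f(x,a)\not\equiv0$.

\begin{theorem}\label{thm:newton}
If the Newton polytope of $f\in\C[x,y]$ has $k\geq3$ vertices, then $B^{\max}(f)\geq\sqrt{(k-2)/6}$. Conversely, for every $k\geq 3$ there is such an $f$ with $B^{\max}(f)\leq(1+o(1))\sqrt{k/6}$, as $k\to\infty$.
\end{theorem}

The bounds in \cite{Hrubes} were $\Omega(\sqrt k)$ and $O(\sqrt{k\log k})$. We do not estimate the $o(1)$ terms, and our starting positions are not explicit.

\paragraph{Relation to earlier work}
We know of no previous improvement of the bounds in \cite{Hrubes}. Theorem \ref{thm:lower} refines the argument given there, and Theorem \ref{thm:newton} uses the same reduction to runners.

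The upper bounds borrow from the theory of flat polynomials. Quadratic phases were used by Littlewood \cite{Littlewood}, and correcting the coefficients afterwards by rounding goes back to K\"orner and Kahane; see \cite{Kahane,BB}. Discrepancy theory was applied to such polynomials in \cite{Spencer,Beck,BBMST}. The closest analogue of Theorem \ref{thm:upper} is the recent construction of $\pm1$ polynomials with asymptotically minimal maximum \cite{OpenAI}. The general plan of solving an auxiliary model, spreading the solution by quadratic phases, and then rounding is, as we understand it, also the plan of that work. These results concern one exponential sum. The additional ingredients here are an extremal system of runners over a finite field (Section \ref{sec:finite}) and a quadratic phase which acts in the same way on all low harmonics (Section \ref{sec:transfer}).

\paragraph{Some notation}
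We write $[n]:=\{1,\dots,n\}$, $e(x):=e^{2\pi\imath x}$, and $\{x\}$ for the fractional part. Lebesgue measure on $\T$ is $\lambda$, and $\hat\mu(h):=\int e(hx)\,d\mu(x)$. The symbol $B_*$ stands for either $B$ or $B_\gamma$. It is a rotation invariant seminorm with $B_*\leq B$ and $B_*(\lambda)=0$. Let $\kappa_H$ be the probability measure whose density is the Fej\'er kernel of degree $H$. Then
\begin{equation}\label{eq:fejer}
B_*(\mu*\kappa_H)\leq B_*(\mu)\,,\qquad B(\mu*\kappa_H)\leq\sum_{h=1}^H|\hat\mu(h)|\,.
\end{equation}
The first inequality follows by averaging over rotations. The second holds because the $h$-th Fourier coefficient of a sector has modulus at most $1/(\pi|h|)$.

\section{A lower bound on the discrepancy of runners}

\begin{proof}[\bf Proof of Theorem \ref{thm:lower}]
Let $\psi(x):=1/2-\{x\}$ and $F_t(\alpha):=\sum_i\psi(\alpha-s_i-v_it)$. At time $t$, the number of runners in the sector $(\alpha,\beta]$ is $n(\beta-\alpha)+F_t(\beta)-F_t(\alpha)$. Hence the values of $F_t$ lie in an interval whose length is the bias $B_t$ at time $t$. Since $F_t$ has mean zero,
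\[
\int_0^1F_t(\alpha)^2\,d\alpha\leq B_t^2/4\,.
\]

Let $u_1,\dots,u_k$ be the distinct speeds, and let $G_j(\alpha):=\sum_{i:\,v_i=u_j}\psi(\alpha-s_i)$. If this sum has $m$ terms, then $G_j(\alpha)\equiv c-m\alpha\pmod1$ for a constant $c$. Therefore $\int_0^1G_j^2\geq\int_0^1\dist(c-m\alpha,\Z)^2\,d\alpha=1/12$, and
\[
\int_0^1F_t^2\geq\frac k{12}+P(t)\,,\qquad P(t):=\sum_{j\neq l}\int_0^1G_j(\alpha-u_jt)\,G_l(\alpha-u_lt)\,d\alpha\,.
\]
Every term of $P$ is a continuous periodic function of $t$ with mean zero. So $P$ is almost periodic with mean zero, and such a function cannot be negative everywhere. For $t$ with $P(t)\geq0$, we get $B_t^2\geq k/3$.
\end{proof}

\section{Upper bounds on the discrepancy of runners}
Let $p$ be an odd prime. A \emph{$p$-system} consists of a non-empty set of speeds $V\subseteq\F_p^d$, for some $d$, and starting positions $s:V\to\T$. At time $t\in\F_p^d$, its runners form the measure
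\[
\mu_t:=\sum_{v\in V}\delta_{s(v)+(v\cdot t)/p}\,.
\]
We call the system \emph{$c$-balanced for $B_*$} if for every $t$ there is a signed measure $\mu_t'$ with
\[
\hat\mu_t'(h)=\hat\mu_t(h)\quad(1\leq h<p)\,,\qquad B_*(\mu'_t)\leq c\sqrt{|V|}\,.
\]
Theorems \ref{thm:upper} and \ref{thm:aperture} follow immediately from the next two propositions.

\begin{prop}\label{prop:finite}
As $p\to\infty$, there exist $p$-systems which are:
\begin{enumerate}
\item[(i)] $(1/\sqrt3+o(1))$-balanced for $B$;
\item[(ii)] $(\sqrt{8\gamma}+o(1))$-balanced for $B_\gamma$, for any fixed $\gamma\in(0,1/2]$;
\item[(iii)] $(1/2+o(1))$-balanced for $B_{1/2}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:transfer}
Suppose that, as $p\to\infty$, there exist $p$-systems which are $(c+o(1))$-balanced for $B_*$. Then for every $\epsilon>0$ and every sufficiently large $n$, there are $s_1,\dots,s_n$ with $B_*(s_1+t,\dots,s_n+nt)\leq(c+\epsilon)\sqrt n$ for all $t\in\R$.
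\end{prop}

\subsection{Runners over a finite field}\label{sec:finite}
For the proof of Theorem \ref{thm:lower} to be tight, $F_t$ should take essentially two values. So we want the runners to look like a few atoms of equal mass and alternating sign.

Let $A:\F_p^d\to\R$ and $\theta:\F_p^d\to\F_p$. We say that a set $\mathcal L$ of affine forms on $\F_p^d$, with pairwise distinct linear parts, \emph{represents} $(A,\theta)$ if
\[
\sum_{\ell\in\mathcal L}\omega(\ell(t))=A(t)\,\omega(\theta(t))
\]
for every $t$ and every non-trivial additive character $\omega$ of $\F_p$. Regard a form $\ell(t)=\ell_0+v\cdot t$ as a runner with speed $v$ and starting position $\ell_0/p$. The definition then says that, for $1\leq h<p$, the runners have the same Fourier coefficients as $A(t)\delta_{\theta(t)/p}$.

We use two rules. Multiplying all forms by $c\neq0$ gives a representation of $(A,c\theta)$. If $\mathcal L$ and $\mathcal L'$ represent $(A,\theta)$ and $(A',\theta')$ in disjoint sets of variables, then the $|\mathcal L||\mathcal L'|$ forms $\ell+\ell'$ represent $(AA',\theta+\theta')$.

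Let $\chi$ be the Legendre symbol, and define $R(t_1,t_2):=\chi(t_2^2-4t_1)$ on $\F_p^2$. This function takes each of the values $\pm1$ exactly $p(p-1)/2$ times. Parts (b) and (c) below are in the style of the Maiorana--McFarland construction \cite{McFarland}.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(a)] The pair $(pR,0)$ is represented by $p(p-1)$ non-constant forms.
\item[(b)] There is $b:\F_p^8\to\F_p$ such that $(p^4,b)$ is represented by $p^8$ forms.
\item[(c)] For every $E:\F_p^4\to\{0,\pm1\}$, there is a function $a(u,y,w)$ on $\F_p^4\times\F_p^4\times\F_p^2$ such that $(p^5E(u),a)$ is represented by $p^6|\supp E|$ forms.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the forms $j(t_1+rt_2+r^2)$ with $j\neq0$ and $r\in\F_p$. Summing over $j$ first gives $p\,|\{r:r^2+t_2r+t_1=0\}|-p=pR(t)$.

(b) In variables $z,z'\in\F_p^4$, take the forms $x\cdot x'+x\cdot z+x'\cdot z'$ with $x,x'\in\F_p^4$. The sum over $x'$ forces $x=-z'$, and leaves $p^4\omega(-z\cdot z')$.

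(c) For each $u$ choose $c_u\neq0$, with $\chi(c_u)=E(u)$ whenever $E(u)\neq0$. Take the forms
\[
x\cdot(u-x')+x'\cdot y-(r_1^2-2r_1w_1)+c_{x'}(r_2^2-2r_2w_2)\,,
\]
where $x\in\F_p^4$, $x'\in\supp E$ and $r\in\F_p^2$. Their linear parts are distinct. The sum over $x$ forces $x'=u$ and contributes a factor $p^4$. The Gauss sum identity $\sum_r\omega(-r_1^2+cr_2^2)=\chi(c)p$ holds for $c\neq0$. Completing the squares, we obtain $p^5E(u)\,\omega(u\cdot y+w_1^2-c_uw_2^2)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:finite}]
(i) For $u=(u_1,u_2)\in\F_p^2\times\F_p^2$, write $R_i:=R(u_i)$. Let $E(u):=-R_1$ if $R_1=R_2$, and $E(u):=0$ otherwise. Then $|\supp E|=p^2(p-1)^2/2$. Let $a=a(u,y,w)$ be given by Lemma \ref{lem:blocks}(c). Take new variables $z_0\in\F_p$ and $z_1,z_2\in\F_p^8$, and put $b_i:=b(z_i)$. The single form $z_0$ represents $(1,z_0)$. So the lemma and the two rules give four families of forms:
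\[
\begin{array}{c|c|c}
\text{family}&\text{represents}&\text{size}\\\hline
\mathcal L_1&(p^9R_1,\ b_1+b_2)&p^{17}(p-1)\\
\mathcal L_2&(p^9R_2,\ b_1+b_2)&p^{17}(p-1)\\
\mathcal L_3&(p^9E,\ a+z_0+2b_1)&p^{16}(p-1)^2/2\\
\mathcal L_4&(p^9E,\ -a-z_0+2b_2)&p^{16}(p-1)^2/2
\end{array}
\]
The coefficient of $z_0$ in these families is $0,0,1,-1$, respectively. Every form in $\mathcal L_1$ depends on $u_1$, and no form in $\mathcal L_2$ does. Hence all the speeds are distinct.

Take all these runners, and add $1/2$ to the starting positions in $\mathcal L_2$. This is a $p$-system with $|V|=p^{16}(p-1)(3p-1)$. Put $\zeta:=(a+z_0+b_1-b_2)/p$. We can take for $\mu_t'$ the rotation by $(b_1+b_2)/p$ of the measure
\[
p^9\big(R_1\delta_0+R_2\delta_{1/2}+E\delta_\zeta+E\delta_{-\zeta}\big)\,.
\]
If $R_1=R_2\neq0$, the bracket is $\pm(\delta_0-\delta_\zeta+\delta_{1/2}-\delta_{-\zeta})$. Its signs alternate around the circle, with two atoms cancelling if $\zeta=0$. If $R_1=-R_2\neq0$, the bracket is $\pm(\delta_0-\delta_{1/2})$. In the remaining cases it is zero or a single atom of mass $\pm1$. Its bias is therefore always at most $1$, and
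\[
B(\mu_t')\leq p^9=\frac{p}{\sqrt{(p-1)(3p-1)}}\sqrt{|V|}\,.
\]

(ii) Let $m:=\lceil1/\gamma\rceil-1$, so that $1/(2\gamma)\leq m<1/\gamma$. Take $m$ copies of the family in Lemma \ref{lem:blocks}(a), in disjoint variables $u_1,\dots,u_m$. Add $i/m$ to the starting positions in the $i$-th copy. The speeds are distinct, since the forms are non-constant. We have $|V|=mp(p-1)$, and we can take $\mu_t'=p\sum_iR(u_i)\delta_{i/m}$. A sector of aperture $\gamma$ contains at most one of these atoms. Thus
\[
B_\gamma(\mu_t')\leq p(1+\gamma m)\leq2p\leq(\sqrt{8\gamma}+o(1))\sqrt{|V|}\,.
\]

(iii) For $\gamma=1/2$, the same system has $m=1$, and $B_{1/2}(\mu_t')\leq p/2$.
\end{proof}

\subsection{Rounding}
We next show that runners whose positions are slightly blurred can be replaced by genuine runners at small cost. The tools are standard: packing, chaining and repeated halving (see \cite{Matousek}). We use the following form of the partial colouring lemma. It is \cite[Theorem 4]{LM}, with the approximation parameter sent to zero by compactness.

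\begin{theorem*}[Lovett--Meka]
Let $x\in[-1,1]^m$, let $a_1,\dots,a_q\in\R^m$, and let $c_1,\dots,c_q\geq0$ satisfy $\sum_i\exp(-c_i^2/16)\leq m/16$. Then there is $x'\in[-1,1]^m$, with at least $m/2$ coordinates equal to $\pm1$, such that $|\langle x'-x,a_i\rangle|\leq c_i\|a_i\|_2$ for every $i$.
\end{theorem*}

All implied constants in this subsection are absolute.

\begin{lemma}\label{lem:colour}
Let $N\geq n$ and $0<\delta\leq1$. Let $\mathcal I$ be an indexed family of at most $N$ sectors, each $I\in\mathcal I$ having a speed $v_I\in[n]$. Suppose that each of the sets
\[
A(t,\alpha):=\{I\in\mathcal I:\alpha\in I+v_It\}
\]
has at most $\delta N$ elements. Then there are signs $x_I=\pm1$ such that $|\sum_{I\in A(t,\alpha)}x_I|=O(\delta^{1/4}\sqrt N)$ for all $t,\alpha$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the collection of the sets $A(t,\alpha)$. We claim that for each $k\geq0$ there is $\mathcal A_k\subseteq\mathcal A$, of size at most $C_1N8^k$, such that every member of $\mathcal A$ differs from some member of $\mathcal A_k$ in at most $2^{-k}N$ elements. Here $C_1\geq1$ is absolute.

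By periodicity, it suffices to consider the $n$ rectangles $i/n\leq t<(i+1)/n$, $0\leq\alpha<1$. In one rectangle, $\alpha-v_It$ ranges over an interval of length at most $2$. So whether $I\in A(t,\alpha)$ is decided by the position of $(t,\alpha)$ relative to at most six lines. Consequently, the sets from this rectangle have $O(m^2)$ different traces on any $m$ elements of $\mathcal I$. Suppose that $P\geq2$ of these sets differ pairwise in more than $2^{-k}N$ elements. A random sample of $\lceil2^{k+1}\ln P\rceil$ elements fails to distinguish a given pair with probability at most $P^{-2}$, so some sample distinguishes all pairs. This gives $P=O(4^k\ln^2P)$, whence $P=O(8^k)$. Taking a maximal such collection in every rectangle proves the claim.

For $k\geq1$, assign to each member of $\mathcal A_k$ a parent in $\mathcal A_{k-1}$ which differs from it in at most $2^{1-k}N$ elements.

Now let $x\in[-1,1]^{\mathcal I}$, and let $U$ be the set of coordinates with $|x_I|<1$. Suppose that $m:=|U|\geq1$. Put $\theta:=\min(\delta,m/N)$, and choose $l\geq0$ with $2^{-l-1}<\theta\leq2^{-l}$. Choose $K>l$ with $2^K>N$, so that $\mathcal A_K=\mathcal A$. Following parents, we write each $A=A_K\in\mathcal A$ as
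\[
1_A=1_{A_l}+\sum_{k=l+1}^K(1_{A_k}-1_{A_{k-1}})\,.
\]
At level $k\in\{l,\dots,K\}$, at most $C_1N8^k$ different vectors occur. After restriction to $U$, each has squared norm at most $2^{1-k}N$; for $k=l$ this is because $|A_l\cap U|\leq\theta N$. Give these vectors the threshold $c_k=O(\sqrt{k+1})$ defined by $\exp(-c_k^2/16)=16^{-k}/(64C_1)$. Then
\[
\sum_{k\geq l}C_1N8^k\exp(-c_k^2/16)=2^{-l}N/32\leq m/16\,.
\]
By the Lovett--Meka theorem, we can change $x$ on $U$ so that $|U|$ is at least halved, while every sum $\sum_{I\in A}x_I$ changes by at most
\[
\sum_{k\geq l}c_k\sqrt{2^{1-k}N}=O(\theta^{1/3}\sqrt N)\,.
\]
Start from $x=0$ and repeat until $U$ is empty. In round $i=0,1,\dots$ we have $\theta^{1/3}\leq\min(\delta,2^{-i})^{1/3}\leq\delta^{1/4}2^{-i/12}$. Summing over $i$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:round}
Let $0<\eta\leq1$. Let $\nu_1,\dots,\nu_n$ be absolutely continuous probability measures on $\T$, and put $\nu^t:=\sum_j\nu_j*\delta_{jt}$. Suppose that $B(\nu^t)\leq\eta n$ for all $t$, and that
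\[
\sum_j\int\dist(x,\sigma_j)\,d\nu_j(x)\leq\eta n
\]
for some $\sigma_1,\dots,\sigma_n\in\T$. Then there are $s_1,\dots,s_n\in\T$ such that, for all $t$,
\[
B\Big(\sum_j\delta_{s_j+jt}-\nu^t\Big)\leq2+O(\eta^{1/8}\sqrt n)\,.
\]
\end{lemma}

\begin{proof}
Let $\rho:=\sqrt\eta$. We first note that for all $t,\alpha$,
\begin{equation}\label{eq:local}
|\{j:\dist(\sigma_j+jt,\alpha)\leq\rho\}|\leq12\rho n\,.
\end{equation}
Indeed, by Markov's inequality, all but $2\rho n$ of the measures $\nu_j$ have at least half of their mass within distance $\rho$ of $\sigma_j$. On the other hand, the mass of $\nu^t$ within distance $2\rho$ of $\alpha$ is at most $4\rho n+\eta n\leq5\rho n$.

Regard $\nu_j$ as a measure on the real interval $(\sigma_j-1/2,\sigma_j+1/2)$. Choose $r_0$ with $2^{r_0}\geq n$. Cut $\nu_j$ into $2^{r_0}$ consecutive pieces of equal mass, and let $X_j^{r_0}$ be the set of their barycentres. On any sector, the uniform measure on $X_j^{r_0}$ differs from $\nu_j$ by at most $2^{1-r_0}$. This accounts for the term $2$ in the statement.

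We construct sets $X_j^r$ of size $2^r$, for $r=r_0,\dots,0$, satisfying
\begin{equation}\label{eq:potential}
2^{-r}\sum_j\sum_{x\in X_j^r}|x-\sigma_j|\leq\eta n\,.
\end{equation}
For $r=r_0$, this holds by convexity. Given the sets $X_j^r$ with $r\geq1$, split each of them into pairs $x<x'$ of consecutive points. To a pair, assign the sector $I=[x,x')$ with speed $j$. There are at most $N:=2^rn$ sectors, and those of the same speed are disjoint.

By (\ref{eq:potential}), at most $\rho N$ of the sectors have an endpoint farther than $\rho$ from the corresponding $\sigma_j$. By (\ref{eq:local}), at most $12\rho n$ of the others cover a given point at a given time. So Lemma \ref{lem:colour} applies with $\delta=\min(1,13\rho)$ and gives signs $x_I$.

Form $X_j^{r-1}$ by keeping the left point of a pair if $x_I=1$, and the right point otherwise. Reversing all the signs gives the complementary choice, so for one of the two choices (\ref{eq:potential}) remains true. We make that choice. At time $t$, the sum of the uniform measures on the sets $X_j^r+jt$ changes by
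\[
2^{-r}\sum_Ix_I(\delta_{x+jt}-\delta_{x'+jt})\,.
\]
This measure has total mass zero, and its value on a sector $(\alpha,\beta]$ is
\[
2^{-r}\Big(\sum_{I\in A(t,\beta)}x_I-\sum_{I\in A(t,\alpha)}x_I\Big)=O(2^{-r/2}\eta^{1/8}\sqrt n)\,.
\]
The same bound holds for the other sectors, by taking limits. Sum over $r$, and let $s_j$ be the only element of $X_j^0$.
\end{proof}

\subsection{From the finite field to the circle}\label{sec:transfer}
For a real quadratic phase, the $h$-th harmonic sees $h$ times as many stationary points as the first one. We add a second quadratic phase, with a highly divisible denominator, whose Gauss sums cancel the extra points.

Fix positive integers $H,L$, an odd prime $p>H$, and a smooth function $g:\R\to[0,1]$ supported in $(0,1)$. Let $q:=4\cdot H!$. For a large integer $M$, define
\[
\theta_L(j):=\frac{j^2}q-\frac{j^2}{pqLM}\,.
\]

\begin{lemma}\label{lem:chirp}
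There are functions $\phi:\R\to\R$ and $\tau:\R\to\F_p$ such that, for all $t\in\R$, $v\in\F_p$ and $h\in[H]$,
\begin{multline*}
\sum_{j\equiv v\ (\mathrm{mod}\ p)}g(j/M)\,e\big(h(\theta_L(j)+jt)\big)\\
=\sqrt{\frac{LM}p}\;g\big(L\{pqt/2\}\big)\,e\big(h(\phi(t)+v\tau(t)/p)\big)+O(1)\,.
\end{multline*}
The implied constant depends only on $H,L,p,g$.
\end{lemma}

\begin{proof}
Denote the sum by $T$, and put $\beta:=1/(pqL)$. As $p\nmid h$, the indicator of $j\equiv v$ equals $p^{-1}\sum_{b=0}^{p-1}e(hb(j-v)/p)$. Next, $m:=q/h$ is divisible by $4$. Hence $e(-c^2/m)$ has period $m/2$ in $c$, and its sum over a period is the Gauss sum $e(-1/8)\sqrt{m/2}$. Replacing $c$ by $c-j$ gives
\[
e(hj^2/q)=e(1/8)\sqrt{2h/q}\sum_{c=0}^{q/(2h)-1}e\big(h(2cj-c^2)/q\big)\,.
\]
Finally, by Poisson summation,
\[
\sum_{j\in\Z}g(j/M)\,e\big(h(xj-\beta j^2/M)\big)=\sum_{l\in\Z}K(x+l/h)\,,
\]
where $K(x):=M\int g(y)\,e(hM(xy-\beta y^2))\,dy$. Insert these three formulas into $T$, and merge $c$ and $l$ into the single integer $c+lq/(2h)$. We obtain
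\begin{equation}\label{eq:poisson}
T=\frac{e(1/8)}p\sqrt{\frac{2h}q}\;\sum_{b=0}^{p-1}\sum_{c\in\Z}e\Big(-h\Big(\frac{bv}p+\frac{c^2}q\Big)\Big)K\Big(t+\frac bp+\frac{2c}q\Big)\,.
\end{equation}
Since $p$ and $q/2$ are coprime, the argument of $K$ runs exactly once through $t+\frac2{pq}\Z$. This set does not depend on $h$.

For $|x|\geq1$, two integrations by parts give $K(x)=O(M^{-1}x^{-2})$. These terms contribute $O(1)$ in total. For the boundedly many other terms, we use the stationary phase formula
\[
\int g(y)\,e(-X(y-y_0)^2)\,dy=\frac{e(-1/8)}{\sqrt{2X}}\big(g(y_0)+O(1/X)\big)\qquad(X>0)\,.
\]
It is uniform in $y_0$: if $g(y)=\int\tilde g(\xi)e(\xi y)\,d\xi$, the last bracket is exactly $\int\tilde g(\xi)\,e(\xi y_0+\xi^2/(4X))\,d\xi$. With $X=hM\beta$ and $y_0=x/(2\beta)$, it yields
\[
K(x)=e(-1/8)\sqrt{\frac M{2h\beta}}\;e\Big(\frac{hMx^2}{4\beta}\Big)\,g\Big(\frac x{2\beta}\Big)+O(1)\,.
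\]
The main term vanishes unless $0<x<2\beta$, and $2\beta\leq2/(pq)$. So in (\ref{eq:poisson}) it can be non-zero only at $x=\frac2{pq}\{pqt/2\}$. Let $(b,c)$ be the pair giving this $x$. The lemma follows with $\tau(t):=-b$ and $\phi(t):=Mx^2/(4\beta)-c^2/q$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:transfer}]
Let $0<\eta<1$. Choose $H$ so that $\int\dist(x,0)\,d\kappa_H(x)\leq\eta/2$. Then choose an odd prime $p>H$ and a $(c+\eta)$-balanced $p$-system $(V,s)$ in $\F_p^d$, with its measures $\mu_\tau$ and $\mu'_\tau$.

\emph{Filling the space of speeds.} The set $V$ may be very sparse, so we tile a larger space approximately with copies of it (for exact tilings of this kind, see \cite{GLT}). Choose $D$ with $(1-|V|/p^d)^D\leq\eta/2$, and put $\Delta:=dD$. In $\F_p^\Delta=(\F_p^d)^D$, consider all sets
\[
\{y_1\}\times\dots\times\{y_{a-1}\}\times V\times\{y_{a+1}\}\times\dots\times\{y_D\}\,,
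\]
where $a\in[D]$ and $y_1,\dots,y_{a-1}\notin V$. Call them $V_0,\dots,V_{L-1}$. They partition the set of points with at least one component in $V$. Hence
\begin{equation}\label{eq:tiling}
(1-\eta/2)p^\Delta\leq L|V|\leq p^\Delta\,.
\end{equation}
For an element $v$ of the displayed set, define $\bar s(v)$ to be the value of $s$ on its $a$-th component. Then at every time in $\F_p^\Delta$, the runners of $(V_i,\bar s)$ form a rotation of one of the measures $\mu_\tau$.

Finally, choose $g$ as in Lemma \ref{lem:chirp} with $(\int g)^\Delta\geq1-\eta/2$. All these parameters now stay fixed as $n\to\infty$, and implied constants may depend on them.

\emph{Weighted runners.} Let $M:=\lfloor n^{1/\Delta}\rfloor$. Write every $j\in[M^\Delta]$ as
\[
j=1+J_1+MJ_2+\dots+M^{\Delta-1}J_\Delta\,,\qquad J\in\{0,\dots,M-1\}^\Delta\,.
\]
If $J\bmod p$ lies in $V_i$, define
\[
w_j:=\prod_{k=1}^\Delta g(J_k/M)\,,\qquad
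\sigma_j:=\bar s(J\bmod p)+\theta_L(J_1)-\frac{2iJ_1}{pqL}+\sum_{k=2}^\Delta\theta_1(J_k)\,.
\]
For all other $j\in[n]$, let $w_j:=0$ and $\sigma_j:=0$. By Riemann summation and (\ref{eq:tiling}), $n^{-1}\sum_jw_j$ tends to $L|V|p^{-\Delta}(\int g)^\Delta\geq1-\eta$. So for large $n$,
\begin{equation}\label{eq:weights}
\sum_j(1-w_j)\leq2\eta n\,.
\end{equation}

Let $m_t:=\sum_jw_j\delta_{\sigma_j+jt}$. Fix $i$ and $v\in V_i$. The contribution of the indices $J\equiv v$ to $\hat m_t(h)$ is $e(h(t+\bar s(v)))$ times a product of $\Delta$ sums of the type in Lemma \ref{lem:chirp}. The first sum has parameter $L$ and time $t-2i/(pqL)$. For $k\geq2$, the $k$-th sum has parameter $1$ and time $M^{k-1}t$. Therefore, uniformly for $t\in\R$ and $h\in[H]$,
\begin{multline*}
\hat m_t(h)=\sqrt{\frac{LM^\Delta}{p^\Delta}}\;\sum_{i=0}^{L-1}W_i(t)\,e(h\Phi_i(t))\sum_{v\in V_i}e\Big(h\Big(\bar s(v)+\frac{v\cdot\tau_i(t)}p\Big)\Big)\\+O(M^{(\Delta-1)/2})\,.
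\end{multline*}
Here $\Phi_i(t)\in\R$ and $\tau_i(t)\in\F_p^\Delta$ do not depend on $h$ or $v$, and
\[
0\leq W_i(t)\leq g\big(L\{pqt/2-i/L\}\big)\,.
\]
Thus $W_i(t)$ vanishes unless $i/L<\{pqt/2\}<(i+1)/L$. At any time, at most one $i$ contributes.

It follows that for each $t$, the numbers $\hat m_t(1),\dots,\hat m_t(H)$ are within $o(\sqrt n)$ of the coefficients of a rotation of some $\mu_\tau'$, multiplied by a scalar between $0$ and $\sqrt{Ln/p^\Delta}$. By (\ref{eq:fejer}) and (\ref{eq:tiling}), uniformly in $t$,
\begin{equation}\label{eq:blurred}
B_*(m_t*\kappa_H)\leq(c+\eta+o(1))\sqrt n\,,\qquad B(m_t*\kappa_H)=O(\sqrt n)\,.
\end{equation}

\emph{Genuine runners.} Define probability measures
\[
\nu_j:=w_j\,\delta_{\sigma_j}*\kappa_H+(1-w_j)\lambda\,.
\]
By the choice of $H$ and (\ref{eq:weights}), we have $\sum_j\int\dist(x,\sigma_j)\,d\nu_j\leq\eta n/2+2\eta n/4=\eta n$. The measure $\nu^t$ differs from $m_t*\kappa_H$ by a multiple of $\lambda$, so it also satisfies (\ref{eq:blurred}). In particular, $B(\nu^t)\leq\eta n$ for large $n$. Lemma \ref{lem:round} now gives $s_1,\dots,s_n$ with
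\[
B_*(s_1+t,\dots,s_n+nt)\leq\big(c+\eta+C\eta^{1/8}+o(1)\big)\sqrt n\qquad\text{for all }t\,.
\]
The constant $C$ comes from Lemma \ref{lem:round} and is absolute. Taking $\eta$ small enough finishes the proof.
\end{proof}

\section{Newton polytopes and angular distribution of zeros}

\begin{proof}[\bf Proof of Theorem \ref{thm:newton}]
The Newton polytope of $f$ has $k$ edges, of which at most two are vertical. Replacing $f$ by $y^mf(x,1/y)$ for a large $m$ if necessary, we can assume that at least $(k-2)/2$ edges lie on the lower boundary. Their slopes are distinct.

By the Newton--Puiseux theorem \cite{BK}, the non-zero roots of $f$, as a polynomial in $x$, are given near $y=0$ by convergent Puiseux series
\[
x_i(y)=c_iy^{v_i}(1+o(1))\,,\qquad c_i\neq0\,,
\]
and the set of the numbers $-v_i$ is the set of slopes of the lower edges. Write $c_i=|c_i|e(s_i)$. Theorem \ref{thm:lower} gives $t\in\R$ for which the points $s_i+v_it$ have bias at least $\sqrt{(k-2)/6}$. Put $a=re(t)$ and let $r\to0^+$. The arguments of the non-zero roots of $f(x,a)$, divided by $2\pi$, converge to these points. Moving each of $n$ points by at most $\delta$ changes their bias by at most $2n\delta$. This proves the lower bound.

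For the converse, take $s_1,\dots,s_m$ from Theorem \ref{thm:upper}, and let
\[
f_m(x,y):=\prod_{j=1}^m\big(x-e(s_j)y^j\big)\,.
\]
Its Newton polytope is a Minkowski sum of $m$ pairwise non-parallel segments, so it has $2m$ vertices. For $a=re(t)$, the roots of $f_m(x,a)$ are $r^je(s_j+jt)$. Hence $B^{\max}(f_m)\leq(1+o(1))\sqrt{m/3}$, which settles the case $k=2m$.

For $k=2m+3$, take $(1+x+xy)f_m$. The new factor contributes a triangle with no side parallel to any of the segments, so it adds three vertices. It adds at most one root, which changes the bias by at most $1$.
\end{proof}

\end{document}
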